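\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\vv}{\mathrm{v}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The v-numbers of Stanley--Reisner ideals of arbitrary height]{The v-numbers of Stanley--Reisner ideals of arbitrary height and given regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

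\begin{abstract}
We extend the formula of Kataoka, Muta and Terai for the v-number in pure height two to a pair of inequalities for monomial ideals of any height. We then determine how large the v-number of a Stanley--Reisner ideal of height $h$ can be when its quotient ring has regularity at most $r$. For pure complexes and fixed $r\ge2$, the maximum has order $\log\log h$. For arbitrary complexes and $r\ge3$, it is exactly $hr$. Under Serre's condition $(S_2)$, it is less than $2r$. In particular, the v-number is unbounded already in regularity two, which answers negatively a question of Matou\v{s}ek and Tancer on collapsibility and Leray numbers.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field and $S=k[x_1,\ldots,x_n]$ carries the standard grading. The \textit{$\vv$-number} of a proper homogeneous ideal $I\subset S$ is
$$\vv(I)=\min\{\deg f\,:\,f\text{ is homogeneous and }(I:f)\in\Ass S/I\}.$$
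We write $\bight I$ for the largest height of an associated prime of $I$, and we set
$$t_i(I)=\min\{j\,:\,\beta_{i,j}(S/I)\ne0\}.$$

This invariant comes from coding theory \cite{CSTPV}, and its comparison with the regularity has been a recurring problem for squarefree monomial ideals; see \cite{BMS, C, JV, S, SS}. Kataoka, Muta and Terai \cite[Theorem 1.2]{KMT} proved that
\begin{equation}\label{eq:KMT}
\vv(I_\Delta)=t_2(I_\Delta)-2\quad\text{if $\Delta$ is pure and }\hgt I_\Delta=2.
\end{equation}
This sharpens Saha's inequality $\vv(I_\Delta)\le\reg S/I_\Delta$ for the same ideals \cite{S}. They also observed that the inequality fails in height three. Civan \cite{C} showed that $\vv(I)-\reg S/I$ is unbounded on edge ideals, and joins of dunce hats have $\vv$-number $3d$ and regularity $2d$ \cite{MT}. To our knowledge, no ratio larger than $3/2$ was known. In this paper, we study what replaces \eqref{eq:KMT}, and the bound that it implies, in arbitrary height.

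Section 2 fixes the notation. In Section 3, we extend \eqref{eq:KMT} as follows.

\begin{thm}[see Theorem \ref{syzygy}]
Let $I$ be a monomial ideal generated in degrees at most $d$, with $\hgt I=h$ and $\bight I=b\ge2$. Then
$$t_h(I)-h\le\vv(I)\le t_2(I)-2+(b-2)(d-1).$$
\end{thm}

\noindent For $h=b=2$ the two sides coincide, and we recover \eqref{eq:KMT}.

In Section 4, we show that the height cannot be removed from the upper bound. The $\vv$-number is not bounded by any function of the regularity, and in fact we find all possible pairs.

\begin{thm}[see Corollary \ref{range}]
Let $v,r\ge1$. There is a graph $G$ with $\vv(I(G))=v$ and $\reg S/I(G)=r$ if and only if $r\ge2$ or $v=r=1$. The graph can be chosen connected and well-covered.
\end{thm}

\noindent Matou\v{s}ek and Tancer \cite[Section 1]{MT} asked whether the collapsibility number of a simplicial complex is bounded in terms of its Leray number. The same construction shows that it is not (Corollary \ref{collapse}).

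In Section 5, we prove that this construction has the optimal order of growth. Let $V(r,h)$ be the maximum of $\vv(I_\Delta)$ over all pure complexes $\Delta$ with $\reg S/I_\Delta\le r$ and $\hgt I_\Delta\le h$. Our main result is the following.

\begin{thm}[see Theorem \ref{loglog} and Corollary \ref{order}]
For $r\ge2$ and $h\ge16r$, we have
$$\Big\lfloor\frac r2\Big\rfloor\Big\lfloor\log_4\log_2\frac hr\Big\rfloor\le V(r,h)\le2(r+1)^3\big(\ln\ln(h+2)+6\ln(2r+2)\big).$$
Hence $V(r,h)=\Theta(\log\log h)$ for each fixed $r\ge2$.
\end{thm}

\noindent A doubly logarithmic bound for a different invariant, the regularity of Cohen--Macaulay edge ideals with linear syzygies, appears in \cite{CKV}.

In Section 6, we construct ideals with a linear resolution and any admissible $\vv$-number (Theorem \ref{linear}). They give the exact bound when purity is dropped.

\begin{thm}[see Theorem \ref{nonpure}]
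Every simplicial complex satisfies $\vv(I_\Delta)\le\hgt I_\Delta\cdot\reg S/I_\Delta$. For all $h\ge1$ and $r\ge3$, equality is attained with $\hgt I_\Delta=h$ and $\reg S/I_\Delta=r$.
\end{thm}

In Section 7, we prove the bound $\vv(I_\Delta)\le2\reg S/I_\Delta-1$, which does not involve the height, for nonsimplex complexes that satisfy $(S_2)$ or are 2-pure (Theorem \ref{S2}). We close with the points that we have not settled, among them the optimal dependence of $V(r,h)$ on $r$.

\section{Preliminaries}
In this section, we collect the facts on free faces and regularity that are used later. General references are \cite{BH, MS}.

\subsection{Simplicial complexes and free faces}
Let $\Delta$ be a simplicial complex on a finite set $V$, which we identify with the set of variables of $S$. We assume $\emptyset\in\Delta$, but an element of $V$ need not be a vertex. For $W\subset V$, we write $x^W$ for the product of the variables in $W$, $\langle W\rangle$ for the simplex on $W$, and $\Delta_W=\{\sigma\in\Delta:\sigma\subset W\}$ for the induced subcomplex. The join is denoted by $*$. A complex is \textit{flag} if every set of pairwise adjacent vertices is a face.

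We abbreviate $\vv(\Delta)=\vv(I_\Delta)$ and $\reg\Delta=\reg S/I_\Delta$. A face is called \textit{free} if exactly one facet contains it. In particular, facets are free. The next lemma is known; see \cite{JV, C}.

\begin{lemma}\label{free}
The number $\vv(\Delta)$ is the least cardinality of a free face of $\Delta$.
\end{lemma}
\begin{proof}
For a facet $F$, let $P_F$ be the prime generated by $V\setminus F$. We have $(I_\Delta:f)=P_F$ if and only if $P_F$ is the only such prime not containing $f$. These primes are monomial, so in that case some monomial of $f$ has the same property. A monomial has this property if and only if its support lies in $F$ and in no other facet.
\end{proof}

It follows that
\begin{equation}\label{eq:link}
\vv(\Delta)\le|\sigma|+\vv(\link_\Delta\sigma)\quad(\sigma\in\Delta),\qquad\vv(\Delta*\Delta')=\vv(\Delta)+\vv(\Delta').
\end{equation}
The number of facets of $\link_\Delta\sigma$ is the number of facets of $\Delta$ containing $\sigma$.

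\subsection{Regularity and Alexander duality}
Homology is taken with coefficients in $k$. By Hochster's formula, $\reg\Delta\le r$ if and only if $\widetilde H_i(\Delta_W)=0$ for all $W\subset V$ and $i\ge r$. Such a complex is also called \textit{$r$-Leray}. Its minimal non-faces have at most $r+1$ elements, and its links and induced subcomplexes are again $r$-Leray. Regularity is additive under joins.

The Alexander dual of $I_\Delta$ is
$$J(\Delta)=(x^{V\setminus F}\,:\,F\text{ is a facet of }\Delta).$$
Its minimal generators correspond to the facets, and their largest degree is $\bight I_\Delta$. Terai's theorem \cite{T} states that $\pd J(\Delta)=\reg\Delta$.

\begin{lemma}\label{count}
Let $\Delta$ have $m$ facets and let $\reg\Delta\le r$.
\begin{enumerate}
\item If $\bight I_\Delta\le b$, then $m\le\binom{b+r}{r}\le(b+1)^r$.
\item If $\Delta$ is pure and $\hgt I_\Delta=h$, then $\beta_{1,h+1}(J(\Delta))\le r(m-1)$.
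\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $m\ge2$, that $r=\reg\Delta$, and that $k$ is infinite. Then $S/J(\Delta)$ has depth $n-r-1$. Reducing modulo a maximal regular sequence of linear forms gives an ideal $\bar J\subset T=k[y_0,\ldots,y_r]$ with the same graded Betti numbers as $J(\Delta)$.

(1) Let $g_1,\ldots,g_m$ be minimal homogeneous generators of $\bar J$. The forms $y_0^{b-\deg g_i}g_i\in T_b$ are linearly independent. Indeed, after cancelling a power of $y_0$, a relation among them would express one $g_i$ in terms of the others. Thus $m\le\dim_kT_b$.

(2) Fix a monomial order with $y_0>\cdots>y_r$, and let $u_1>\cdots>u_m$ be the leading monomials of $\bar J_h$. Then
$$y_0u_1>\cdots>y_0u_m>y_1u_m>\cdots>y_ru_m$$
are $m+r$ leading monomials of $\bar J_{h+1}$. Hence $\beta_{1,h+1}(\bar J)=(r+1)m-\dim_k\bar J_{h+1}\le r(m-1)$.
\end{proof}

\section{The v-numbers and the initial degrees of syzygies}
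In this section, we prove the extension of \eqref{eq:KMT}. The ideal need not be squarefree or unmixed.

\begin{thm}\label{syzygy}
Let $I$ be a monomial ideal generated in degrees at most $d$, with $\hgt I=h$ and $\bight I=b\ge2$. Then
$$t_h(I)-h\le\vv(I)\le t_2(I)-2+(b-2)(d-1).$$
In particular, $\vv(I)\le(b-1)\reg S/I$.
\end{thm}
\begin{proof}
Suppose that $(I:f)=P$ is prime. Then $P$ is generated by $c\ge h$ variables. By the Koszul complex of $P$, the element $f$ gives a nonzero element of degree $\deg f+c$ in $\Tor_c^S(S/P,S/I)$. This module is a subquotient of $F_c\otimes S/P$, where $F_\bullet$ is the minimal free resolution of $S/I$. Hence $\deg f\ge t_c(I)-c\ge t_h(I)-h$, since the numbers $t_i(I)$ increase strictly with $i$.

For the upper bound, note that $\pd S/I\ge b\ge2$. Choose a monomial $w$ of degree $t_2(I)$ with $\beta_{2,w}(S/I)\ne0$. By \cite[Theorem 1.34]{MS}, the simplicial complex $\{\tau:w/x^\tau\in I\}$ is disconnected. Take vertices $x,y$ in different components and put $u=w/(xy)$. Then $(I:u)$ is a proper ideal containing $x$ and $y$.

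If $(I:u)$ is not prime, it has a minimal monomial generator $g$ with $2\le\deg g\le d$. Choose a variable $z$ dividing $g$, and replace $u$ by $ug/z$. The new colon ideal is proper, and it contains both the old one and the new variable $z$. Repeating this, we reach an associated prime of $I$. It contains at most $b$ variables, so there are at most $b-2$ steps. Each step raises $\deg u$ by at most $d-1$, which proves the upper bound.

For the last assertion, take $d$ to be the largest degree of a minimal generator. Then both $t_2(I)-2$ and $d-1$ are at most $\reg S/I$.
\end{proof}

\begin{exam}
Let $I$ be generated by $h\ge2$ pairwise coprime squarefree monomials of degree $d$. Then $t_i(I)=id$ and $\vv(I)=h(d-1)$. So both inequalities in the display of Theorem \ref{syzygy} can be equalities in every height.
\end{exam}

\section{The v-numbers of complexes of regularity two}
In this section, we give an operation that raises the $\vv$-number by one and keeps the regularity at most two. It glues cones over a given complex along an incidence structure of the following kind. The structure is a variant of Wenger's graphs \cite{Wen}.

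\begin{lemma}\label{girth}
For $m\ge2$, there is a system of $M\le6m^3$ points and $M$ lines with the following properties.
\begin{enumerate}
\item Each line has $m+1$ points, and each point is on $m+1$ lines.
\item The incidence graph has no cycle of length $4$ or $6$.
\item There is a bijection $\ell\mapsto p(\ell)$ from lines to points with $p(\ell)\in\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be a power of two with $m+1\le q\le2m$. Let $K$ be the field with $q$ elements, and fix $A\subset K$ with $|A|=m+1$. Take one copy of $A\times K^2$ as the points and another as the lines, so that $M=(m+1)q^2\le6m^3$. Declare the point $(a,y,z)$ incident to the line $(b,y',z')$ if
$$y+y'=ab\quad\text{and}\quad z+z'=ab^2.$$
Each point is on exactly one line with given $b$, and each line has exactly one point with given $a$. This proves (1), and the incidences with $a=b$ give (3).

Consider a cycle with $t\in\{2,3\}$ points $(a_i,y_i,z_i)$, where the $i$-th line joins the $i$-th and $(i+1)$-st points and has first coordinate $b_i$. Then $a_i\ne a_{i+1}$. Any two of the lines share a point, so the $b_i$ are distinct. The incidence equations give $\sum_i(a_i-a_{i+1})b_i^j=0$ for $j=0,1,2$. This contradicts the Vandermonde determinant.
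\end{proof}

Let $\Lambda$ be a complex with $m\ge2$ facets. For each point $p$ in Lemma \ref{girth}, take a copy $\Lambda_p$ of $\Lambda$, with pairwise disjoint vertex sets $V_p$. There are exactly $m$ lines $\ell$ through $p$ with $p(\ell)\ne p$. Match them bijectively with the facets of $\Lambda_p$, and let $G_{p,\ell}$ be the facet matched with $\ell$. We set
$$\Sigma_\ell=\bigcup_{p\in\ell,\ p\ne p(\ell)}G_{p,\ell},\qquad B_\ell=\Lambda_{p(\ell)}*\langle\Sigma_\ell\rangle,\qquad\Lambda^+=\bigcup_\ell B_\ell.$$
The subcomplex of $\Lambda^+$ induced on $V_p$ is $\Lambda_p$. Two points lie on at most one line, so a face meeting at least two of the sets $V_p$ belongs to exactly one $B_\ell$. It follows that the facets of $\Lambda^+$ are the $mM$ distinct sets $G\cup\Sigma_\ell$, where $G$ is a facet of $\Lambda_{p(\ell)}$.

\begin{prop}\label{step}
With the above notation, the following hold.
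\begin{enumerate}
\item $\vv(\Lambda^+)=\vv(\Lambda)+1$.
\item If $\reg\Lambda\le2$, then $\reg\Lambda^+\le2$.
\item If $\Lambda$ is pure and flag, then so is $\Lambda^+$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\sigma$ be a free face contained in the facet $G\cup\Sigma_\ell$, and put $p=p(\ell)$. Then $\sigma\cap V_p$ is free in $\Lambda_p$, since otherwise a second facet of $B_\ell$ contains $\sigma$. We have $G=G_{p,\ell'}\subset\Sigma_{\ell'}$ for some $\ell'\ne\ell$, so no subset of $G$ is free in $\Lambda^+$. Therefore $\sigma\not\subset V_p$, and $|\sigma|\ge\vv(\Lambda)+1$.

Conversely, a free face of $\Lambda_p$ is nonempty because $m\ge2$. Adding to it one vertex of $\Sigma_\ell$ gives a face that lies only in $B_\ell$ and is free there.

(2) Let $D=\bigcup_p\Lambda_p$ and $D_\ell=D\cap B_\ell$. Then $D_\ell$ is the disjoint union of $\Lambda_{p(\ell)}$ and the simplices $\langle G_{p,\ell}\rangle$. Fix a set $W$ of vertices and $i\ge2$. Each face outside $D$ lies in exactly one $B_\ell$, so
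$$H_i(\Lambda^+_W,D_W)=\bigoplus_\ell H_i\big((B_\ell)_W,(D_\ell)_W\big).$$
The complex $(B_\ell)_W$ is a cone or an induced subcomplex of $\Lambda_{p(\ell)}$, and hence $H_i((B_\ell)_W)=0$. So the connecting map embeds the $\ell$-th summand into
$$H_{i-1}\big((D_\ell)_W\big)=H_{i-1}\big((\Lambda_{p(\ell)})_W\big).$$
Since $\ell\mapsto p(\ell)$ is injective, the connecting map
$$H_i(\Lambda^+_W,D_W)\longrightarrow H_{i-1}(D_W)=\bigoplus_pH_{i-1}\big((\Lambda_p)_W\big)$$
is injective as well. Moreover, $H_i(D_W)=0$. The long exact sequence of the pair now gives $H_i(\Lambda^+_W)=0$.

(3) Purity is clear from the list of facets. Let $C$ be a set of pairwise adjacent vertices. Each $C\cap V_p$ is a face of $\Lambda_p$, so we may assume that $C$ meets at least two of the sets $V_p$. The corresponding points are pairwise collinear. By Lemma \ref{girth}(2), they all lie on one line $\ell$. Every vertex of $C$ is joined to a vertex of $C$ in another copy of $\Lambda$, and this edge must belong to $B_\ell$. Thus $C\subset V_{p(\ell)}\cup\Sigma_\ell$, and so $C\in B_\ell$.
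\end{proof}

Let $\Delta_1$ consist of two isolated vertices, and define $\Delta_{j+1}=\Delta_j^+$. These complexes do not depend on $k$.

\begin{thm}\label{regtwo}
For $j\ge1$, the complex $\Delta_j$ is pure and flag, has at most $2^{4^j}$ vertices, and satisfies $\vv(\Delta_j)=j$. Over every field, $\reg\Delta_1=1$ and $\reg\Delta_j=2$ for $j\ge2$.
\end{thm}
\begin{proof}
The operation multiplies the numbers of vertices and facets by the same factor $M$. So $\Delta_j$ has equally many of each, say $m_j$. We have $m_1=2$ and $2m_{j+1}\le12m_j^4\le(2m_j)^4$, whence $m_j\le2^{4^j}$.

By Proposition \ref{step}, it remains to exclude $\reg\Delta_j\le1$ for $j\ge2$. A complex of regularity at most one is the clique complex of a chordal graph \cite{F}. Such a graph has a simplicial vertex \cite{D}, which is a free face. Hence
\begin{equation}\label{eq:chordal}
\reg\Delta\le1\quad\Longrightarrow\quad\vv(\Delta)\le1,
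\end{equation}
and the proof is complete.
\end{proof}

In particular, $t_i(I_{\Delta_j})-i\le2$ for all $1\le i\le\pd S/I_{\Delta_j}$, while $\vv(\Delta_j)=j$. So no single initial degree $t_i(I)-i$ controls the $\vv$-number of pure complexes in all heights.

\begin{cor}\label{range}
Let $v,r\ge1$. There is a graph $G$ with $\vv(I(G))=v$ and $\reg S/I(G)=r$ if and only if $r\ge2$ or $v=r=1$. The graph can be chosen connected and well-covered.
\end{cor}
\begin{proof}
Necessity is \eqref{eq:chordal}. For sufficiency, we construct a pure flag complex $\Delta$ with $\vv(\Delta)=v$ and $\reg\Delta=r$. Joining with $\Delta_1$ raises both invariants by one, so it suffices to treat the cases $r=2$ and $v=1$. If $r=2\le v$, take $\Delta_v$. If $v=1$, take the disjoint union of the $r$-fold join of $\Delta_1$ and a simplex with $r$ vertices.

The disjoint union of two copies of $\Delta$ has the same two invariants. The complement of its $1$-skeleton is the required connected well-covered graph.
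\end{proof}

Recall from \cite{Weg} that a complex is \textit{$d$-collapsible} if it can be removed completely by steps of the following kind: choose a free face with at most $d$ vertices, and delete all faces containing it. The first step forces $\vv(\Delta)\le d$, as noted in \cite{C}. Applying this to $\Delta_{d+1}$, we answer the question of \cite{MT}.

\begin{cor}\label{collapse}
For every $d$, there is a pure flag complex that is $2$-Leray over every field and is not $d$-collapsible.
\end{cor}

\section{The optimal order of growth for pure complexes}
In this section, we prove the doubly logarithmic upper bound. The main step is to find a face with at most $r+1$ vertices that lies in only a small power of the total number of facets. We begin with a statement of Carath\'eodory type. Its proof is a grade argument in the spirit of those for order ideals of syzygies \cite{EG}.

\begin{lemma}\label{hull}
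Let $\reg\Delta\le r$, and let $\mathcal N$ be a set of facets such that every face with at most $r$ vertices lies in a member of $\mathcal N$. Then every facet $F$ contains an intersection $G_1\cap\cdots\cap G_c$ with $G_i\in\mathcal N$ and $1\le c\le r+1$.
\end{lemma}
\begin{proof}
Put $J=J(\Delta)$, $J'=(x^{V\setminus G}:G\in\mathcal N)$ and $M=J/J'$. Let $P$ be the prime generated by a set $\sigma$ of at most $r$ variables. For any facet $H$, there is $G\in\mathcal N$ containing $H\cap\sigma$, and then $x^{V\setminus G}$ divides $x^{V\setminus H}$ in $S_P$. Thus $M_P=0$. The minimal primes of $M$ are monomial, so
\begin{equation}\label{eq:ext}
\Ext^i_S(M,S)=0\quad\text{for }0\le i\le r.
\end{equation}

Let $\mathbf F$ be the minimal multigraded free resolution of $J$. It has length at most $r$. The basis elements whose multidegree is not divisible by $x^{V\setminus F}$ span a subcomplex $\mathbf F'$. Let $\pi\colon\mathbf F\to\mathbf G=\mathbf F/\mathbf F'$ be the projection. Then $\mathbf G$ is a minimal free complex of length at most $r$, and $\mathbf G_0\cong S$.

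Let $\mathbf T$ be the Taylor resolution of $J'$, and let $\varphi\colon\mathbf T\to\mathbf F$ be a multigraded lift of the inclusion $J'\subset J$. The basis elements of $\mathbf T_i$ have multidegrees $x^{V\setminus(G_1\cap\cdots\cap G_{i+1})}$ with $G_j\in\mathcal N$. Suppose that the conclusion fails for $F$. Then for $i\le r$ none of these multidegrees is divisible by $x^{V\setminus F}$, and so $\varphi(\mathbf T_i)\subset\mathbf F'_i$. Since $\mathbf G_i=0$ for $i>r$, we get $\pi\varphi=0$. Hence $\pi$ extends to a chain map $\psi\colon\mathbf C\to\mathbf G$, where $\mathbf C$ is the mapping cone of $\varphi$. Note that $\mathbf C$ is a free resolution of $M$.

We construct maps $s_i\colon\mathbf C_i\to\mathbf G_{i+1}$ with $\psi_i=\partial s_i+s_{i-1}\partial$ by descending induction, starting from $s_i=0$ for $i\ge r$. Let $0\le i\le r$, and assume that the identity holds for $i+1$. Then $(\psi_i-\partial s_i)\partial=0$, so $\psi_i-\partial s_i$ is a cocycle of $\Hom_S(\mathbf C,\mathbf G_i)$. By \eqref{eq:ext}, it equals $s_{i-1}\partial$ for some $s_{i-1}$, where $s_{-1}=0$.

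In the end we obtain $\psi_0=\partial s_0$, whose image lies in $(x_1,\ldots,x_n)\mathbf G_0$. This is a contradiction, because $\psi_0=\pi_0$ is surjective.
\end{proof}

Next, we show that a few facets covering all small faces control the total number of facets.

\begin{lemma}\label{cover}
Let $\Delta$ have $m$ facets and let $\reg\Delta\le r$. Suppose that $\mathcal N$ is a set of at most $t$ facets such that every face with at most $r+1$ vertices lies in a member of $\mathcal N$. Then $m\le(t+1)^{r(r+1)}$.
\end{lemma}
\begin{proof}
Let $\mathcal U$ be the set of intersections $G_1\cap\cdots\cap G_{r+1}$ of not necessarily distinct members of $\mathcal N$. Then $|\mathcal U|\le t^{r+1}$. For $L\subset V$, put $L'=\{U\in\mathcal U:U\subset L\}$.

Let $F$ be a facet and $x\in F$. We apply Lemma \ref{hull} to $\link_\Delta\{x\}$ and the facets $G\setminus\{x\}$ with $x\in G\in\mathcal N$. This gives $U\in\mathcal U$ with $x\in U\subset F$. Hence $F=\bigcup F'$ for every facet $F$. Therefore the simplicial complex
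$$\Gamma=\{\mathcal A\subset\mathcal U\,:\,\textstyle\bigcup\mathcal A\in\Delta\}$$
has exactly $m$ facets, namely the sets $F'$.

We claim that $\reg\Gamma\le r$. We relabel a resolution, as in \cite{GPW}. Choose a multigraded basis of the minimal free resolution $\mathbf F$ of $J(\Delta)$. Each basis element $e$ has a squarefree multidegree $x^{V\setminus L(e)}$, and
$$\partial e=\sum_fc_{ef}\,x^{L(f)\setminus L(e)}f\qquad(c_{ef}\in k),$$
where $c_{ef}\ne0$ implies $L(e)\subset L(f)$. Over $k[y_U:U\in\mathcal U]$, give $e$ the multidegree $y^{\mathcal U\setminus L(e)'}$, and put $\partial e=\sum_fc_{ef}\,y^{L(f)'\setminus L(e)'}f$. As augmentation, send the generator belonging to $F$ to $y^{\mathcal U\setminus F'}\in J(\Gamma)$.

Let $a\in\mathbb N^{\mathcal U}$, and let $\mathcal A=\{U:a_U=0\}$. The component of degree $a$ of the new complex has a basis indexed by those $e$ with $\bigcup\mathcal A\subset L(e)$. Together with its augmentation, it is isomorphic to the component of $\mathbf F\to J(\Delta)\to0$ in multidegree $x^{V\setminus\bigcup\mathcal A}$. So it is exact. Thus $\pd J(\Gamma)\le r$, which proves the claim.

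Lemma \ref{count}(1) for $\Gamma$ now gives $m\le(t^{r+1}+1)^r\le(t+1)^{r(r+1)}$.
\end{proof}

\begin{lemma}\label{smalllink}
Let $\Delta$ have $m\ge2$ facets, let $\reg\Delta\le r$, and put $s=r(r+1)$. Then some face with at most $r+1$ vertices lies in at most $4(r+1)\,m^{1-1/s}\ln m$ facets.
\end{lemma}
\begin{proof}
For each ordered pair of distinct facets $F,G$, choose a vertex in $F\setminus G$. Let $W$ be the set of chosen vertices. The sets $F\cap W$ are pairwise incomparable, so they are the $m$ facets of $\Delta_W$. A subset of $W$ lies in equally many facets of $\Delta$ and of $\Delta_W$. Replacing $\Delta$ by $\Delta_W$, we may assume that $|V|\le m(m-1)$. Then there are at most $(|V|+1)^{r+1}\le m^{2(r+1)}$ faces with at most $r+1$ vertices.

Let $\delta m$ be the least number of facets containing such a face. Choose
$$t=\lceil2(r+1)\delta^{-1}\ln m\rceil$$
facets independently and uniformly at random. The probability that some face with at most $r+1$ vertices lies in none of them is at most $m^{2(r+1)}(1-\delta)^t<1$. Hence Lemma \ref{cover} applies, and
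$$m^{1/s}\le t+1\le4(r+1)\delta^{-1}\ln m.$$
This is the asserted bound on $\delta m$.
\end{proof}

We can now prove the upper bound. It holds for all complexes if the height is replaced by the big height.

\begin{thm}\label{loglog}
Let $r,h\ge1$. If $\reg\Delta\le r$ and $\bight I_\Delta\le h$, then
$$\vv(I_\Delta)\le2(r+1)^3\big(\ln\ln(h+2)+6\ln(2r+2)\big).$$
\end{thm}
\begin{proof}
For a complex $\Lambda$ with $m$ facets, put $L(\Lambda)=\ln m$. We first show that
\begin{equation}\label{eq:greedy}
\vv(\Lambda)\le(r+1)L(\Lambda)\quad\text{if }\reg\Lambda\le r.
\end{equation}
This is clear for $m=1$. For $m\ge2$, there is a non-face consisting of at most $r+1$ vertices. Every facet misses one of them, so some vertex $x$ lies in at most $(1-\frac1{r+1})m$ facets. Then $L(\link_\Lambda\{x\})\le L(\Lambda)-\frac1{r+1}$, and \eqref{eq:greedy} follows from \eqref{eq:link} by induction on $m$.

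Put $s=r(r+1)$ and $L_0=12s\ln(2r+2)$. Suppose that $\reg\Lambda\le r$ and $L=L(\Lambda)\ge L_0$. For $y=L/(2s)$, we have $\exp(y/2)\ge(2r+2)^3\ge8s(r+1)$ and $\exp(y/2)\ge y$. Therefore
$$4(r+1)L=8s(r+1)y\le\exp(y)=m^{1/(2s)}.$$
By Lemma \ref{smalllink}, there is a face $\sigma$ with $|\sigma|\le r+1$ and
$$L(\link_\Lambda\sigma)\le\Big(1-\frac1{2s}\Big)L.$$

Starting from $\Delta$, we pass to such links until $L<L_0$. By Lemma \ref{count}(1), we have $L(\Delta)\le r\ln(h+1)$. Since $r<L_0$, this takes at most $\lceil2s\ln\ln(h+2)\rceil$ steps. Now \eqref{eq:link} and \eqref{eq:greedy} give
\begin{align*}
\vv(\Delta)&\le(r+1)\big(2s\ln\ln(h+2)+1+L_0\big)\\
&=2r(r+1)^2\big(\ln\ln(h+2)+6\ln(2r+2)\big)+r+1,
\end{align*}
which is at most the stated bound.
\end{proof}

\begin{cor}\label{order}
For $r\ge2$ and $h\ge16r$, we have
$$\Big\lfloor\frac r2\Big\rfloor\Big\lfloor\log_4\log_2\frac hr\Big\rfloor\le V(r,h)\le2(r+1)^3\big(\ln\ln(h+2)+6\ln(2r+2)\big).$$
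The lower bound is attained by a flag complex.
\end{cor}
\begin{proof}
The upper bound is Theorem \ref{loglog}. Put $j=\lfloor\log_4\log_2(h/r)\rfloor\ge1$, and take the join of $\lfloor r/2\rfloor$ copies of $\Delta_j$. By Theorem \ref{regtwo}, it is pure and flag, has at most $h$ vertices, has regularity at most $r$, and has $\vv$-number $\lfloor r/2\rfloor j$.
\end{proof}

\section{Linear resolutions and the sharp bound without purity}
In this section, we determine the largest $\vv$-number among all complexes of given height and regularity at least three. We first need ideals with a linear resolution and a large $\vv$-number. For this, we use the following case of the existence theorem for designs. For $s=2$ it is due to Wilson \cite{Wi}.

\begin{thm}\cite[Theorem 1.1]{GKLO}\label{design}
Let $\mathcal H$ be an $s$-uniform hypergraph with at least one edge and more than $s$ vertices. For $0\le i<s$, let $d_i$ be the greatest common divisor, over all $i$-sets of vertices, of the number of edges containing that set. If $n$ is sufficiently large and $d_i$ divides $\binom{n-i}{s-i}$ for all $0\le i<s$, then the $s$-subsets of an $n$-set can be partitioned into copies of $\mathcal H$.
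\end{thm}

The divisibility conditions hold whenever $s!\,d_0\cdots d_{s-1}$ divides $n-s+1$, and so they hold for infinitely many $n$.

An ideal generated in degree $d$ has $\vv$-number at least $d-1$. The next theorem shows that, for $d\ge3$, a linear resolution imposes no further restriction.

\begin{thm}\label{linear}
For all $d\ge3$ and $j\ge d-1$, there is a pure complex $\Theta$ such that $I_\Theta$ has a $d$-linear resolution and $\vv(I_\Theta)=j$.
\end{thm}
\begin{proof}
Put $s=d-1\ge2$, and let $\mathcal H$ be the hypergraph of $s$-element faces of $\Delta_j$. The facets of $\Delta_j$ are free, so they have at least $j\ge s$ vertices. By Theorem \ref{design}, there are copies $\Lambda_1,\ldots,\Lambda_t$ of $\Delta_j$ on subsets of an $n$-set such that every $s$-subset is a face of exactly one copy. Let $\Theta=\bigcup_a\Lambda_a$.

A face of $\Theta$ with at least $s$ vertices belongs to exactly one copy. Hence $\Theta$ is pure, and its facets are those of the copies. A free face of $\Theta$ is free in some $\Lambda_a$. Conversely, a free face of $\Lambda_a$ with $j$ vertices belongs to no other copy, so it is free in $\Theta$. Thus $\vv(\Theta)=j$.

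For any $W$, the chain complex of $\Theta_W$ in dimensions at least $s-1$ is the direct sum of the corresponding parts for the $(\Lambda_a)_W$. Therefore
$$H_i(\Theta_W)=\bigoplus_aH_i\big((\Lambda_a)_W\big)=0\quad\text{for }i\ge s,$$
that is, $\reg I_\Theta\le d$. Every set with at most $s$ elements is a face, so $I_\Theta$ has no generator of degree less than $d$. Hence its resolution is $d$-linear.
\end{proof}

\begin{thm}\label{nonpure}
Every simplicial complex satisfies $\vv(I_\Delta)\le\hgt I_\Delta\cdot\reg S/I_\Delta$. For all $h\ge1$ and $r\ge3$, there is a complex $\Delta$ with
$$\hgt I_\Delta=h,\qquad\reg S/I_\Delta=r,\qquad\vv(I_\Delta)=hr.$$
\end{thm}
\begin{proof}
Let $F$ be a facet of largest cardinality. For each $y\in V\setminus F$, choose a minimal non-face $N_y\subset F\cup\{y\}$. It contains $y$, and $|N_y\setminus\{y\}|\le\reg\Delta$. The face $\bigcup_y(N_y\setminus\{y\})$ lies in no facet other than $F$. This proves the inequality.

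For sharpness, Theorem \ref{linear} gives a complex $\Theta$ such that $I_\Theta$ has an $r$-linear resolution and $\vv(\Theta)=hr$. Take copies $\Theta_1,\ldots,\Theta_h$ on disjoint vertex sets $V_1,\ldots,V_h$, and put $F=V_1\cup\cdots\cup V_h$. With new vertices $y_1,\ldots,y_h$, set
$$K_a=\Theta_a*\langle F\setminus V_a\rangle,\qquad\Delta=\langle F\rangle\cup\bigcup_{a=1}^h\big(\langle\{y_a\}\rangle*K_a\big).$$
Equivalently, $I_\Delta=(y_ay_b:a<b)+\sum_ay_aI_{\Theta_a}$. The facets are $F$ and the sets $\{y_a\}\cup G\cup(F\setminus V_a)$, where $G$ is a facet of $\Theta_a$. Since $G\ne V_a$, the facet $F$ has the largest cardinality. Hence $\hgt I_\Delta=h$.

A subset of $F$ is free if and only if it contains a non-face of every $\Theta_a$. The smallest such subsets have $hr$ elements. A free face inside any other facet contains a free face of some $\Theta_a$, so it also has at least $hr$ elements. Thus $\vv(\Delta)=hr$.

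Finally, let $W$ be a set of vertices. If $W\cap F=\emptyset$, then $\Delta_W$ has no edges. Otherwise $\Delta_W$ is obtained by attaching cones to the nonempty simplex $\langle W\cap F\rangle$, and
$$\widetilde H_i(\Delta_W)\cong\bigoplus_{y_a\in W}\widetilde H_{i-1}\big((K_a)_W\big).$$
This vanishes for $i\ge r$, because $\reg K_a=r-1$. So $\reg\Delta\le r$. Equality holds since $I_\Delta$ has minimal generators of degree $r+1$.
\end{proof}

\begin{exam}
Take $h=2$ in Theorem \ref{nonpure}. Then $\vv(I_\Delta)=2r$ is attained at the prime $(y_1,y_2)$, while $\beta_{2,2+2r}(S/I_\Delta)=0$. So purity is essential in \eqref{eq:KMT}. The example also shows that \cite[Theorem 5.2]{KMT}, which asserts the nonvanishing of this Betti number, does not hold for all non-pure complexes. This does not affect \eqref{eq:KMT}, of which Theorem \ref{syzygy} gives an independent proof.
\end{exam}

\section{The v-numbers of $(S_2)$ complexes and 2-pure complexes}
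In this section, we give two classes in which the regularity alone bounds the $\vv$-number. If $S/I_\Delta$ satisfies $(S_2)$, then $\Delta$ is pure and every link is connected in codimension one. A pure complex is \textit{2-pure} if and only if every face of codimension one lies in at least two facets \cite[Lemma 7.1]{KMT}.

\begin{thm}\label{S2}
Let $\reg\Delta=r\ge1$. If $S/I_\Delta$ satisfies $(S_2)$, for instance if it is Cohen--Macaulay, or if $\Delta$ is 2-pure, then $\vv(I_\Delta)\le2r-1$.
\end{thm}
\begin{proof}
In both cases $\Delta$ is pure. Let $m$ be its number of facets and $h=\hgt I_\Delta$. For a face $R$ of codimension one, let $c(R)$ be the number of facets containing $R$. For a facet $F$, put
$$\sigma_F=\{x\in F\,:\,c(F\setminus\{x\})\ge2\}.$$

Consider the products of a variable and a minimal generator of $J(\Delta)$. Each non-squarefree product arises once, and the squarefree product $x^{V\setminus R}$ arises $c(R)$ times. Hence $\beta_{1,h+1}(J(\Delta))=\sum_R(c(R)-1)$. By Lemma \ref{count}(2),
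$$\sum_F|\sigma_F|=\sum_{c(R)\ge2}c(R)\le2\sum_R(c(R)-1)\le2r(m-1).$$
So there is a facet $F$ with $|\sigma_F|\le2r-1$. It remains to show that $\sigma_F$ is free.

If $\Delta$ is 2-pure, then $\sigma_F=F$, which is free. Suppose that $(S_2)$ holds and that another facet $G$ contains $\sigma_F$. The link of $F\cap G$ is connected in codimension one. So some facet $H\supset F\cap G$ satisfies $F\setminus H=\{x\}$ for a single vertex $x$. Then $x\in\sigma_F\subset F\cap G\subset H$, a contradiction.
\end{proof}

\begin{exam}
The bound is attained by $\Delta_1$ for $r=1$. For $r=2$ and $\operatorname{char}k\ne2$, it is attained by the six-vertex triangulation of the real projective plane \cite[Example 5.7]{KMT}. Joins of these two complexes are Cohen--Macaulay and give $\vv(I_\Delta)=\lfloor3r/2\rfloor$ for every $r$.
\end{exam}

We end with the three points that our results leave open.

\begin{quest}
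\leavevmode
\begin{enumerate}
\item The coefficient of $\log\log h$ in Corollary \ref{order} has order $r$ in the lower bound and $r^3$ in the upper bound. What is its true order?
\item For complexes of regularity two and height at most $h$ that need not be pure, the largest $\vv$-number has order at least $\log\log h$ and is at most $2h$. What is its order?
\item Is the bound $2r-1$ of Theorem \ref{S2} attained for $r\ge3$?
\end{enumerate}
\end{quest}

\end{document}
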